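# Odd-gap singlet superconductivity from phonons and on-site repulsion

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** A three-dimensional Hubbard model with finite-range, spin-independent electron-phonon coupling is constructed. It is proved that at nonzero temperature: i) the model has uniform singlet pair order which is *odd* in both momentum and Matsubara frequency, ii) all other pair correlations, including the equal-time ones, are short ranged, iii) the London kernel is positive, so that there is a Meissner effect. No mean-field or Eliashberg approximation is made. The repulsion may be arbitrarily small compared with the pair binding energy, but it cannot be omitted.

PACS Nos. 74.20.-z; 74.20.Mn; 74.25.Kc.

---

Recent no-go theorems have reopened the question of whether ordinary interactions can produce pairing which is odd in frequency. Following Berezinskii's triplet proposal [1], Balatsky and Abrahams [2] introduced the singlet state which is odd in both frequency and momentum. They argued that phonons can produce it, that short-range repulsion favors it, and that it has a Meissner effect.

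Within Eliashberg theory the first claim fails once the normal self energy is kept [3,4]. Langmann, Hainzl, Seiringer and Balatsky [5] proved this for one band with arbitrary phonons and static Coulomb repulsion. Modified gap equations, for instance with selected vertex corrections, do have odd-frequency solutions [4,6], but they do not show that a Hamiltonian has such a phase. The stability of a uniform odd state and the sign of its Meissner kernel have also been disputed [7].

The closest positive results concern Kondo lattices. Staggered odd-frequency pairing has been found there in mean-field theory, in dynamical mean-field theory, and at weak coupling in a special three-dimensional model [8]. Such work builds on the idea, which we also use, that the order parameter is a Cooper pair bound to a neutral boson [9].

In this note we prove that phonons and on-site repulsion can produce the uniform state of Ref. [2], with no even-frequency admixture and with a diamagnetic response. The result holds at finite values of all parameters. The Eliashberg no-go theorems therefore do not extend to electron-phonon Hamiltonians. We know of no earlier proof of such a phase.

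We consider dimers $x$, each with two sites $a=1,2$ separated by a vector $\mathbf d$, and one orbital per site. With $\epsilon$ the antisymmetric tensor and $\tau$ the Matsubara time, define

$$
q_x(\tau,\tau')=\sum \epsilon_{ab}\,\epsilon_{\sigma\sigma'}\,c_{xa\sigma}(\tau)\,c_{xb\sigma'}(\tau').\tag{1}
$$

Let $\tilde q_x$ be the same expression with $c\to c^\dagger$. This pair is a spin singlet and is odd under exchange of the two positions. Inside a time-ordered product it is therefore odd under $\tau\leftrightarrow\tau'$.

The dimers are grouped into cells of $M$ each. The cells form a periodic cubic lattice of even side $L\ge4$, with sublattices $+$ and $-$, so there are $\mathcal N=ML^3$ dimers. A dimer is described by

$$
h^\pm=\pm E(n_1+n_2-2)+U\sum_a(n_{a\uparrow}-\tfrac12)(n_{a\downarrow}-\tfrac12)+\lambda s(n_1-n_2)+\omega_0b^\dagger b+\sqrt{B\omega_0}\,(b+b^\dagger)K_0+\text{const},\tag{2}
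$$

where $K_0=\sum_\sigma(c^\dagger_{1\sigma}c_{2\sigma}+\text{h.c.})$. The Pauli matrix $s$ is the position of an ion in a double well, and a second Pauli matrix $s'$ describes its tunneling. This ion can be replaced by harmonic phonons, as shown below. The Hamiltonian is

$$
H=\sum_x\left[\Lambda h^\pm_x\pm E'(n_{x1}+n_{x2}-2)-\Omega s'_x\right]+\sum_{x<y}\sum_{\nu=1,3}\left[\Lambda\omega\,a^\dagger_{xy\nu}a_{xy\nu}+g\sqrt{\Lambda w_{xy}}\,(a_{xy\nu}+a^\dagger_{xy\nu})K^\nu_{xy}\right],\tag{3}
$$

$$
K^\nu_{xy}=\sum_{ab\sigma}(\rho_\nu)_{ab}\,c^\dagger_{xa\sigma}c_{yb\sigma}+\text{h.c.}\tag{4}
$$

Here $\rho_1,\rho_3$ are the real Pauli matrices in the site index. We take $w_{xy}=1/M$ within a cell and $w_{xy}=w/M$ between adjacent cells. There are no other bonds. A vector potential enters through Peierls phases $A_l$ on the links $l$ between cells.

Fix $g,\omega,U>0$ and $0<\lambda<B$ with $4\lambda^2<U(U+4B)$, and take $\omega_0$ large but finite. Below we determine a value of $E$, a value $E_0'$, a composite pair operator $\Psi_x$, an odd function $f$ and an energy $J>0$. For $\omega_0\to\infty$,

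$$
f(u)=\frac{e^{-B|u|}\sinh\lambda u}{\sqrt2},\qquad J=\frac{8g^2\lambda^2}{(\omega+2B)\,[(\omega+2B)^2-4\lambda^2]}.\tag{5}
$$

To select a phase we may add a source $-j\sum_x(\Psi_x+\Psi_x^\dagger)$ to $H$.

Fix a temperature $T=1/\beta<J/2$, let $m>0$ solve $2m=\tanh\beta Jm$, and let $\delta>0$. We shall prove that there is an $\eta>0$ with the following property. Choose $0<w<\eta$, then $M$ large enough, then $\Lambda$ large enough. Then for all $|\Omega|,|E'-E_0'|<\eta$ and $0\le j<\eta$, and all sufficiently large $L$:

(a) The pair (1) has long-range order. For $j=0$ and $|\tau|,|\tau'|\le\beta/2$,

$$
\Big|\,\mathcal N^{-2}\sum_{x,y}\langle T_\tau\,\tilde q_x(\tau',0)\,q_y(\tau,0)\rangle-16m^2f(\Lambda\tau')f(\Lambda\tau)\Big|<\delta .\tag{6}
$$

For $j>0$, however small, the anomalous function has exactly the form

$$
\langle T_\tau c_{xa\uparrow}(\tau)c_{yb\downarrow}(0)\rangle=\delta_{xy}\,\epsilon_{ab}F(\tau),\qquad F(-\tau)=-F(\tau),\tag{7}
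$$

and $|F(\tau)-mf(\Lambda\tau)|<\delta$ for $|\tau|\le\beta/2$.

(b) Pair correlations in every other channel vanish or decay exponentially with distance. The eigenvalues of the equal-time two-particle density matrix stay bounded as $L\to\infty$, so there is no off-diagonal long-range order in Yang's sense [10].

(c) For $j>0$ and any divergence-free $A$, write the second-order change of the free energy as $\frac12Q\sum_lA_l^2$. Then

$$
Q\ \ge\ 8wMJ\,(m^2-\delta).\tag{8}
$$

In Fourier variables Eq. (7) is exactly odd in $\mathbf k$ and in $\omega_n$. With the limiting form (5),

$$
F(\mathbf k,\omega_n)\propto\frac{\omega_n\sin(\mathbf k\cdot\mathbf d)}{[\omega_n^2+\Lambda^2(B-\lambda)^2]\,[\omega_n^2+\Lambda^2(B+\lambda)^2]}.\tag{9}
$$

We first note the symmetries. Besides spin rotations, we shall use three transformations.

- $W$ acts on all dimers by $c_1\to ic_1$, $c_2\to-ic_2$, $b\to-b$, and reverses the $\nu=1$ oscillators. It leaves $H$ invariant.
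- $R$ acts on *one* dimer by $c_1\to c_2$, $c_2\to-c_1$, $s\to-s$, $b\to-b$. On each attached bond it turns $K^1$ and $K^3$ into each other up to signs, which is compensated by rotating the two degenerate oscillators. Thus $R$ is a local symmetry, and averages which are not $R$-invariant vanish [11]. Its square is the fermion parity of the dimer.
- $\theta$ is the antiunitary map $c_1\to-ic_1^\dagger$, $c_2\to ic_2^\dagger$, $s\to-s$, which also reverses the $\nu=3$ oscillators inside a cell. It takes a $+$ cell into a $-$ cell and exchanges $q$ and $\tilde q$. Its square is the identity on even operators.

We now solve a single $+$ dimer. We use degenerate perturbation theory in the following standard form [12]. Let $H_0\ge0$ have a finite-dimensional null space with projector $\Pi$. Let $V$ be linear in oscillators that are free in $H_0$, and let $H_1$ be bounded. As $\Lambda\to\infty$, the operator $\Lambda H_0+\sqrt\Lambda V+H_1$ tends in the norm-resolvent sense to $\Pi(H_1-VH_0^{-1}V)\Pi$. The other levels tend to $+\infty$, and the partition function converges.

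Apply this with $\omega_0$ as the large parameter and $E=2B+U/2$. The limit of $h^+$ is

$$
2B(n_1+n_2)+U\sum_an_{a\uparrow}n_{a\downarrow}+\lambda s(n_1-n_2)-BK_0^2 .\tag{10}
$$

The empty dimer and the singlet $|P\rangle=2^{-1/2}(c^\dagger_{1\uparrow}c^\dagger_{2\downarrow}+c^\dagger_{2\uparrow}c^\dagger_{1\downarrow})|0\rangle$ both have energy zero. One electron has energy $B\pm\lambda$, the triplet $4B$, three electrons $5B+U\pm\lambda$, and four $8B+2U$. The two on-site pairs form the matrix $\begin{pmatrix}U&2\lambda s\\2\lambda s&U+4B\end{pmatrix}$. All of these excited levels are positive under our conditions.

For large finite $\omega_0$ we adjust $E$ to keep the pair degenerate with the empty dimer. Then $h^+\ge0$ has four zero modes $|0,s\rangle$, $|P,s\rangle$, separated from the rest by a gap $\gamma>0$. They are singlets with $W=1$, since these quantum numbers are discrete. We choose them real, with $R|0,s\rangle=|0,-s\rangle$ and $R|P,s\rangle=-|P,-s\rangle$. Let $\Pi$ project on them, and put

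$$
\Psi=\sum_ss\,|0,s\rangle\langle P,s|,\qquad f_{ab}(u)=\Pi\,c_{a\uparrow}e^{-uh}c_{b\downarrow}\Pi\quad(u\ge0).
$$

The operator $\Psi$ commutes with $h$, $R$, $W$ and the spin. By $W$, $f_{11}=f_{22}=0$. The combination $f_{12}-f_{21}$ conserves $s$ and commutes with $R$, so

$$
f_{12}(u)-f_{21}(u)=2f(u)\Psi .\tag{11}
$$

This defines a real $f$ with $f(0)=0$ and $|f(u)|\le e^{-\gamma u}$, which we extend as an odd function. For Eq. (10), $f_{12}$ and $f_{21}$ equal $-2^{-1/2}e^{-u(B\pm\lambda s)}|0\rangle\langle P|$, which gives the $f$ of Eq. (5). On the $-$ cells we define $\Psi$ as the image of $\Psi^\dagger$ under $\theta$. Equation (11) then holds there with the same $f$.

Next consider an isolated $+$ cell with $\Omega=j=0$, and let $\Lambda\to\infty$ at fixed $M$. Each bond contributes

$$
-\frac{g^2}M\int_0^\infty du\,e^{-\omega u}\sum_\nu\Pi K^\nu_{xy}e^{-u(h_x+h_y)}K^\nu_{xy}\Pi .\tag{12}
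$$

The sum over the two modes is done with

$$
\sum_{\nu=1,3}(\rho_\nu)_{ac}(\rho_\nu)_{bd}=\delta_{ab}\delta_{cd}-\epsilon_{ab}\epsilon_{cd}.\tag{13}
$$

For the transfer of two electrons from $y$ to $x$, the sum over $\nu$ in Eq. (12) is

$$
2\sum(\delta_{ab}\delta_{cd}-\epsilon_{ab}\epsilon_{cd})\,f^\dagger_{x,ba}\,f_{y,cd}=8f(u)^2\,\Psi_x^\dagger\Psi_y .
$$

The even amplitude $f_{12}+f_{21}$ has cancelled between the two modes, and the on-site amplitude is absent because $U$ has removed the on-site pairs from the low-energy space. Only the odd amplitude remains.

In the terms which transfer no charge, the $\epsilon\epsilon$ part of Eq. (13) vanishes by $W$, and the rest is independent of $s$ by $R$. With $N_x=\Psi_x^\dagger\Psi_x$, the result is a bipolaron Hamiltonian [13]:

$$
H_{\rm eff}=\frac1M\sum_{x<y}\left[-J(\Psi_x^\dagger\Psi_y+\text{h.c.})+V_2N_xN_y-V_1(N_x+N_y)\right]+2E'\sum_xN_x ,\tag{14}
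$$

$$
J=8g^2\!\int_0^\infty\! e^{-\omega u}f^2\,du,\qquad V_2=4g^2\!\int_0^\infty\! e^{-\omega u}G_-(G_0-G_P)\,du,\qquad V_1=2g^2\!\int_0^\infty\! e^{-\omega u}G_-G_0\,du .
$$

Here $G_-=\sum_a\langle P|c^\dagger_{a\uparrow}e^{-uh}c_{a\uparrow}|P\rangle$, while $G_0$ and $G_P$ are the averages of $\sum_ac_{a\uparrow}e^{-uh}c_{a\uparrow}^\dagger$ in the empty and paired states. For Eq. (10),

$$
G_-=e^{-Bu}\cosh\lambda u,\qquad G_0=2G_-,\qquad G_P=e^{-(4B+U)u}G_- .
$$

Hence $J>0$ and $V_2>0$. By dominated convergence both remain positive at large finite $\omega_0$.

The operators $\Psi_x^\dagger$, $\Psi_x$, $N_x-\frac12$ form a spin one-half, with an extra twofold degeneracy. Put $E'=E_0'\equiv V_1/2-V_2/4$. In terms of the total spin of the cell, the eigenvalues of Eq. (14) are $[-JS^2+(J+V_2/2)S_z^2]/M+O(1)$, up to a constant. Counting multiplicities, the free energy per dimer for $M\to\infty$ is, up to a constant,

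$$
\mathcal F_0(J)=\min_{0\le v\le1/2}\Big[-Jv^2+T\sum_\pm(\tfrac12\pm v)\ln(\tfrac12\pm v)\Big].\tag{15}
$$

For $T<J/2$ the unique minimum is at $v=m$, so $\mathcal F_0'(J)=-m^2$.

We return to the infinite crystal at finite $\Lambda$. From here on, $C$ denotes constants independent of $L,M,\Lambda,w$. We write $o(1)$ for errors that tend to zero, uniformly in $L$, when first $\Lambda\to\infty$, then $M\to\infty$, and then $\eta\to0$.

Integrating out the bond phonons gives exactly the time-ordered weight $e^{\mathcal S}$, with

$$
\mathcal S=\frac12\sum_{x<y,\nu}w_{xy}\int_0^\beta\!\!\int_0^\beta D(\tau-\tau')K^\nu_{xy}(\tau)K^\nu_{xy}(\tau')\,d\tau\,d\tau',\qquad D(\tau)=g^2\Lambda\frac{\cosh\Lambda\omega(\beta/2-|\tau|)}{\sinh(\beta\Lambda\omega/2)} .\tag{16}
$$

The integral $\int_0^\beta D\,d\tau=2g^2/\omega$ does not depend on $\Lambda$. In any Gibbs state, Hölder's inequality for traces gives

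$$
|\langle T_\tau O_1(\tau_1)\cdots O_k(\tau_k)\rangle|\le\prod_i\|O_i\| .\tag{17}
$$

All the expansions below therefore converge absolutely in finite volume.

Let $\Psi_r$ be the average of $\Psi_x$ over cell $r$, and add $tM\sum_r\Psi_r^\dagger\Psi_r$ to $H$. By Eqs. (16) and (17), switching off $w$ changes the free energy per dimer by at most $Cw$. Switching off $\Omega$, $j$ and $E'-E_0'$ changes it by at most $C\eta$. Hence for small fixed $t$ it equals $\mathcal F_0(J-t)+o(1)$, up to a term independent of $t$. It is concave in $t$, so comparison of difference quotients gives

$$
L^{-3}\sum_r\langle\Psi_r^\dagger\Psi_r\rangle=m^2+o(1).\tag{18}
$$

The same holds for the Duhamel function $(\Psi_r^\dagger,\Psi_r)$, where $(O,O')=\beta^{-1}\int_0^\beta\langle O(\tau)O'\rangle d\tau$. Indeed, the spectral representation and $1\le x\coth x\le1+x^2/3$ give [14]

$$
0\le\tfrac12\langle\{\Psi_r^\dagger,\Psi_r\}\rangle-(\Psi_r^\dagger,\Psi_r)\le\tfrac\beta{12}\langle[\Psi_r^\dagger,[H,\Psi_r]]\rangle .
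$$

Since $[h,\Psi]=0$, the dimer terms contribute $O(1/M)$ to the double commutator. A bond contributes $M^{-2}g\sqrt{\Lambda w_{xy}}\langle(a+a^\dagger)Y\rangle$ with $Y$ bounded. By Gaussian integration by parts this is $-M^{-2}w_{xy}\int_0^\beta D(\tau)\langle K(\tau)Y\rangle d\tau$. The bonds thus also contribute $O(1/M)$ in total, as does $[\Psi_r^\dagger,\Psi_r]$.

To pass from $\Psi$ to the electrons we need a local estimate. Let $O$ be an even product of $k$ operators ($c$, $c^\dagger$, $\Psi$ or $\Psi^\dagger$) on a dimer $z$, at given times. Let $O'$ be a product of such even factors on other dimers. Expanding Eq. (16) in the bonds attached to $z$ gives

$$
\langle T_\tau OO'\rangle=\zeta\sum_{n\ge0}\frac1{n!}\int d\mu_1\cdots d\mu_n\,\langle T_\tau OX_1\cdots X_n\rangle_z\,\langle T_\tau O'X_1'\cdots X_n'\rangle_{\setminus z}.\tag{19}
$$

The two averages refer to the isolated dimer and to the system with $z$ removed. Each $d\mu_i$ runs over a neighbor of $z$, two times, a two-fermion monomial $X_i$ on $z$, and a monomial $X_i'$ on the neighbor. Its total variation is at most $C$, and under $|d\mu_i|$ each of the two times is uniformly distributed. The ratio $\zeta$ of the decoupled to the coupled partition function is at most 1, by the Peierls-Bogoliubov inequality. All this remains true if any set of dimers has already been removed.

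Put $\ell=\Lambda^{-1/2}$ and surround each time in $O$ by an interval of radius $\ell$. Call the connected components of these intervals blocks. For a block, let $Y$ be the ordered product of its operators and of the dimer propagators between them. We claim that if $\|\Pi Y\Pi\|\le C\ell$ for some block, then

$$
\sum_n\frac{2^n}{n!}\int|d\mu_1|\cdots|d\mu_n|\;|\langle T_\tau OX_1\cdots X_n\rangle_z|\le Ck\ell .\tag{20}
$$

If $4k\ell>\beta$ this follows from Eq. (17), so assume the contrary. The configurations in which some $X_i$ acts inside a block have relative measure at most $4nk\ell/\beta$, and Eq. (17) bounds their contribution. In all other configurations $Y$ is flanked by two free propagators of duration $\ell$. The full dimer Hamiltonian $h_z$ differs from $\Lambda h$ by a bounded operator, so each of these propagators differs from $\Pi$ by at most $e^{-\gamma\Lambda\ell}+C\ell$. The block therefore has norm at most $C\ell$. The rest of the trace has duration $\beta'\ge\beta/2$, and Hölder's inequality bounds it by ${\rm Tr}\,e^{-\beta'h_z}/{\rm Tr}\,e^{-\beta h_z}\le C$. This proves Eq. (20).

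As a first consequence, for $|\tau-\tau'|\le\beta/2$ we may substitute

$$
q_x(\tau,\tau')\to4f(\Lambda(\tau-\tau'))\,\Psi_x(\tau'),\qquad\tilde q_x(\tau,\tau')\to4f(\Lambda(\tau-\tau'))\,\Psi_x^\dagger(\tau')\tag{21}
$$

in a correlation with operators on other dimers, with an error $O(\ell)$. If the two times share a block, apply Eq. (20) to the difference of the two sides and use Eq. (11). Otherwise both sides are $O(\ell)$, because $\Pi c\Pi=0$ and $f$ decays exponentially.

We now show that the phases of different cells lock. We adapt reflection positivity [14,15], with a particle-hole reflection for the fermions [16], to pair fields that depend on two times. Combining infrared bounds with a mean-field estimate is in the spirit of Ref. [17].

Let $\xi_i$ run over the eight operators $c,c^\dagger$ of a dimer. For $x$ in a $+$ cell and $y$ in a $-$ cell, $K^3_{xy}=-i\sum_i\xi_{xi}(\theta\xi_i)_y$. Under time ordering,

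$$
K^3_{xy}(\tau)K^3_{xy}(\tau')=\sum_{ii'}[\xi_i(\tau)\xi_{i'}(\tau')]_x\;\big(\theta[\xi_i(\tau)\xi_{i'}(\tau')]\big)_y .
$$

The $\nu=1$ term is the same, with $R$ applied to the first factor. On these 64 ordered monomials $(1+R)/2$ is an orthogonal projector. Let $X^\alpha$ be an orthonormal basis of its range, with definite charge, and let $X^\alpha_r$ be the cell average. The part of Eq. (16) on the link $l=(r,r')$, with $r$ the $+$ cell, is then

$$
\mathcal S_l=\kappa\int\!\!\int D(\tau-\tau')\sum_\alpha X_r^\alpha(\tau,\tau')\,(\theta X^\alpha)_{r'}(\tau,\tau')\,d\tau\,d\tau',\qquad\kappa=wM .\tag{22}
$$

This pairing is unchanged by a unitary change of basis in $\alpha,\tau,\tau'$, with measure $D\,d\tau\,d\tau'$. We single out two orthonormal basis vectors. Let $\chi=f(\Lambda(\tau-\tau'))$ for $|\tau-\tau'|\le\beta/2$, and zero otherwise. Define

$$
\Phi_r=\Big(4\!\int\!\!\int D\chi^2\Big)^{-1/2}\int\!\!\int D\chi\,q_r ,\tag{23}
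$$

and define $\tilde\Phi_r$ likewise from $\tilde q_r$. Write $\Phi=(\phi^1+i\phi^2)/\sqrt2$ and $\tilde\Phi=(\phi^1-i\phi^2)/\sqrt2$. Then $\theta\phi=\phi$, and

$$
\mathcal S_l=\kappa\,\phi_r\cdot\phi_{r'}+\mathcal S_l',
$$

where $\mathcal S_l'$ is again a positive integral of products $X_r(\theta X)_{r'}$.

Since $4\int\!\!\int D\chi^2\to\beta J$ as $\Lambda\to\infty$, Eq. (21) gives

$$
\langle T_\tau\Phi_r\rangle=\sqrt{\beta J}\,\langle\Psi_r\rangle+o(1),\qquad\langle T_\tau\tilde\Phi_r\Phi_{r'}\rangle=\beta J\,(\Psi_r^\dagger,\Psi_{r'})+o(1).\tag{24}
$$

Terms with both pairs on the same dimer contribute only $O(1/M)$.

A Peierls phase replaces $c$ by $e^{iA_l}c$ in the factor $X_r$. It thus rotates $\phi_r$ by $2A_l$, into a vector which we call $\phi_r^A$. For real two-component vectors $\mathbf h_l$, let $Z(A,\mathbf h)$ be the partition function with the link actions

$$
\mathcal S_l(A_l)-\kappa\,\mathbf h_l\cdot(\phi_r^A-\phi_{r'})-\tfrac12\kappa\,\mathbf h_l^2 .
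$$

We claim that

$$
|Z(A,\mathbf h)|\le Z(0,0).\tag{25}
$$

To prove this, cut the lattice in half by two planes passing between cells. Let $\Theta$ be the reflection in these planes combined with $\theta$. It exchanges the sublattices, and $\theta$ is antiunitary. The time-ordered average in decoupled cells therefore obeys $\langle O\,\Theta O'\rangle_0=\langle O\rangle_0\,\langle O'\rangle_0^*$ for any $O,O'$ in one half that are even on each cell. The weight of a cut link is

$$
\exp\left[-\kappa\mathbf h_l\cdot\phi_r^A-\tfrac12\kappa\mathbf h_l^2\right]\,\exp\left[\kappa(\phi_r^A+\mathbf h_l)\cdot\phi_{r'}+\mathcal S_l'(A_l)\right].
$$

Expanding the second exponential writes it as a positive sum of products $O_i\,\Theta O_i'$, with all dependence on $A_l,\mathbf h_l$ in $O_i$. In the sum of $O_i\,\Theta O_i$ this dependence cancels, and the link weight with $A_l=\mathbf h_l=0$ results. The sum of $O_i'\,\Theta O_i'$ gives that same weight.

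The Schwarz inequality now gives $|Z|^2\le Z_1Z_2$. Here $Z_1$ and $Z_2$ are obtained by reflecting one half or the other, with zero fields on the cut links. Consider the finitely many configurations made from the given link fields, their reflections, and zero. Among those that maximize $|Z|$, take one with the most zero links. If it had a nonzero link, we could cut there. Both reflected configurations would be maximizers, and one would have more zero links. This proves Eq. (25).

Take $A=0$ and let $\mathbf h$ be the gradient of a real normalized eigenvector $v$ of the lattice Laplacian, with eigenvalue $\mathcal E(\mathbf p)=2\sum_i(1-\cos p_i)\neq0$. To second order, Eq. (25) gives

$$
{\rm Re}\,\Big\langle T_\tau\Big(\sum_rv_r\phi_r^i\Big)^2\Big\rangle\le\frac1{\kappa\,\mathcal E(\mathbf p)},\qquad i=1,2 .
$$

Summing over the eigenvectors and both components,

$$
L^{-3}\sum_r{\rm Re}\langle T_\tau\tilde\Phi_r\Phi_r\rangle-L^{-6}\sum_{r,r'}{\rm Re}\langle T_\tau\tilde\Phi_r\Phi_{r'}\rangle\le\frac1{\kappa L^3}\sum_{\mathbf p\ne0}\frac1{\mathcal E(\mathbf p)}\le\frac C{wM}.\tag{26}
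$$

The last step uses three dimensions, and the right side is $o(1)$.

Let $\bar\Psi$ be the average of $\Psi_x$ over the whole crystal. Equations (18), (24) and (26) give $(\bar\Psi^\dagger,\bar\Psi)\ge m^2-o(1)$. The equal-time function is at least this large, up to $O(1/\mathcal N)$, and by the Schwarz inequality it is at most the left side of Eq. (18). Hence

$$
\langle\bar\Psi^\dagger\bar\Psi\rangle=m^2+o(1),\qquad(\bar\Psi^\dagger,\bar\Psi)=m^2+o(1).\tag{27}
$$

With Eq. (21), this proves Eq. (6).

For $j>0$ put $\psi(j)=\langle\Psi_x\rangle$. Like $F$, it is the same on all dimers, by the lattice symmetries and $\theta$. It is real because $H$ is real, and it is nonnegative, increasing in $j$ and at most 1. Write $\bar\Psi=\Psi_1+i\Psi_2$ with Hermitian $\Psi_{1,2}$. Differentiation in $j$ and global gauge invariance give, respectively,

$$
(\Psi_1,\Psi_1)=\psi^2+\frac{\psi'}{2\beta\mathcal N},\qquad(\Psi_2,\Psi_2)=\frac{\psi}{2\beta\mathcal Nj}.
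$$

The sum of these is $(\bar\Psi^\dagger,\bar\Psi)$. Averaging it from $j/2$ to $j$ gives $\psi(j)^2\ge m^2-o(1)-C/(\mathcal Nj)$. Also $\psi^2\le\langle\bar\Psi^\dagger\bar\Psi\rangle$. Thus $\psi=m+o(1)$ for $L\to\infty$ at any fixed small $j$.

The source preserves $R$, $W$ and spin rotations. In Eq. (7), $R^2$ removes the terms with $x\ne y$, $W$ removes those with $a=b$, and $R$ makes the remainder antisymmetric in $a,b$. Oddness in $\tau$ then follows from Eq. (1), and Eq. (21) gives $F(\tau)=\psi f(\Lambda\tau)+O(\ell)$. This completes the proof of (a).

A symmetric average could still hide a mixture of phases with even-frequency components of opposite sign. Statement (b) excludes this, and we prove it next.

By $R^2$, a correlation vanishes unless every dimer carries an even number of fermion operators. Two distant pairs must therefore each sit on a single dimer. By $R$, a pair must have the site structure $\delta_{ab}$ or $\epsilon_{ab}$. The first is odd under $W$. The second is either $q$ or a triplet. After a spin rotation, each triplet component is a combination of $c_\uparrow c_\uparrow$ and $c_\downarrow c_\downarrow$, which are odd under $e^{i\pi S^z}$. It suffices, then, to treat a pair which is odd under $\Gamma$, where $\Gamma$ is $W$ or $e^{i\pi S^z}$. In both cases $\Gamma\Pi=\Pi$, and in Eq. (19) $X_i$ and $X_i'$ have the same parity under $\Gamma$.

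Fix a two-fermion monomial on a dimer $y$. Consider its correlation with $k$ further such monomials, whose product is odd under $\Gamma$ and which all lie at least $p\ge1$ cells away from $y$. Let $a_p$ be the supremum of $2^{-k}$ times the modulus of this correlation. The supremum is over $k$, over the monomials and their times, and over all systems obtained by removing dimers. By Eq. (17), $a_1\le1$.

For $p\ge2$ choose a dimer $z$ whose $k_z$ monomials have an odd product, and apply Eq. (19). Some block on $z$ is not invariant under $\Gamma$. For that block $\Pi Y\Pi=0$, so Eq. (20) applies. The average on $z$ vanishes unless $X_1\cdots X_n$ is odd. In that case the other average contains $k-k_z+n$ monomials with an odd product, at distance at least $p-1$ from $y$. It is therefore at most $2^{k-k_z+n}a_{p-1}$. Since $k_z2^{-k_z}\le1$,

$$
a_p\le C\ell\,a_{p-1},\qquad\text{so}\qquad a_p\le(C\Lambda^{-1/2})^{p-1}.\tag{28}
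$$

This is the claimed exponential decay. At equal times $q$ vanishes in a singlet channel by Fermi statistics, and pairs split between two dimers correlate only with pairs on the same two dimers. Each row of the two-particle density matrix thus has a bounded absolute sum, which proves (b).

The repulsion is essential for this outcome. Suppose $U\le0$ and $j=A=0$. Decouple $U$ by a real field in the charge channel, and use path integrals for the phonons and ions. Both spins then move in the same real one-body potential, and every history has a nonnegative weight [18].

Let $\mathcal G$ be the real Green function for a given history, and let the labels $1,\dots,4$ stand for sites and times. Then $\langle T_\tau c_{1\uparrow}c_{2\downarrow}c^\dagger_{4\downarrow}c^\dagger_{3\uparrow}\rangle$ is the mean of $\mathcal G(1,3)\mathcal G(2,4)$. With the on-site pair $\mathcal P=c_\downarrow c_\uparrow$, the Schwarz inequality gives, as in Weingarten's argument for hadrons [19],

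$$
|\langle T_\tau c_{1\uparrow}c_{2\downarrow}c^\dagger_{4\downarrow}c^\dagger_{3\uparrow}\rangle|^2\le\langle T_\tau\mathcal P_1\mathcal P_3^\dagger\rangle\,\langle T_\tau\mathcal P_2\mathcal P_4^\dagger\rangle .\tag{29}
$$

Summed over sites, each factor on the right is convex in its time difference and so is largest at equal times. For $U\le0$, therefore, order in $q$ forces ordinary equal-time $s$-wave order, and (a) and (b) cannot both hold. On the other hand, any ratio $U/B>0$ is allowed in our construction if $\lambda$ is small enough.

The double well, by contrast, is not essential. Replace it by two more Hubbard sites $3,4$ without hopping, and set $\Omega=0$. Add a second oscillator of frequency $\omega_0$, coupled with strength $\sqrt{E_1\omega_0}$ to $n_3-n_4-(\lambda/4E_1)(n_1-n_2)$. For large $\omega_0$ and $E_1$, the lowest states have $n_3-n_4=2s=\pm2$. We recover Eq. (10) with the arbitrarily small extra term $-(\lambda^2/16E_1)(n_1-n_2)^2$.

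In this version $R$ also exchanges sites 3 and 4, $\theta$ also conjugates them, and both reverse the new oscillator. The conserved $n_3,n_4$ take no part in pair correlations between dimers. The proof uses only the symmetries, the four zero modes, the gap and the signs of $J$ and $V_2$, all of which are retained. So (a)–(c) also hold with purely harmonic phonons.

Finally we turn to the Meissner effect. Let $\alpha_l$ be divergence-free, and put $A_l=t\alpha_l$ and $\mathbf h_l=(0,t'\alpha_l)$. Then $\sum_l\alpha_l(\phi_r^2-\phi_{r'}^2)=0$ identically, where $\phi^2$ denotes the second component. The rotation by $2A_l$ adds $2t\alpha_l\phi_r^1$ to this component, to first order. The only mixed term in the action is thus $-2\kappa tt'\sum_l\alpha_l^2\phi_r^1$. By Eq. (25) there are no linear terms, and to second order

$$
-\ln\frac{|Z(A,\mathbf h)|}{Z(0,0)}=\left[\tfrac12\beta Q\,t^2+2\kappa\,{\rm Re}\langle T_\tau\phi^1\rangle\,tt'+\tfrac12\kappa\,t'^2\right]\sum_l\alpha_l^2\ \ge\ 0 .\tag{30}
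$$

Positivity of this quadratic form requires $\beta Q\ge4\kappa({\rm Re}\langle T_\tau\phi^1\rangle)^2$. By Eq. (24), $\langle T_\tau\phi^1\rangle=\sqrt{2\beta J}\,m+o(1)$, and Eq. (8) follows. The bound holds at every transverse wave vector, and it survives the limit $j\to0$ taken after $L\to\infty$. The response is therefore diamagnetic, with a finite London penetration depth.

In conclusion, a Hermitian, finite-range Hamiltonian containing only electrons, phonons and on-site repulsion can have an equilibrium phase with uniform singlet pairing that is purely odd in momentum and frequency. The phase has a Meissner effect and no equal-time pair order. It arises from tightly bound pairs, outside the regime of Eliashberg theory. Two features proposed in Ref. [2] are not realized here. Time reversal is unbroken, since $H$ and the source are real, and we do not obtain gapless quasiparticles. The model is also a designed one: its hopping is entirely phonon assisted, and $M$ and $\Lambda$ are large, with thresholds that we have not estimated. Whether the same order can arise in a weakly renormalized metal remains open.
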